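\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep, topsep=0.5ex}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}

\title{A Simple Sensitivity Oracle for Steiner Mincut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected weighted graph on $n$ vertices with a Steiner set $S$. Bhanja [ISAAC 2024] proved that, once the capacity of any one edge is reduced, the new capacity of Steiner mincut can be reported in $\OO(1)$ time using $\OO(n)$ space, and a new Steiner mincut $C$ in $\OO(|C|)$ time using $\OO(n(n-|S|+1))$ space. That proof treats three types of edges separately and rests on a structure theory of nearest mincuts for vital edges. We present the following results.
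\begin{enumerate}
\item \textbf{Simple Proof:} The whole theorem follows from a tie-breaking rule and a count. Build the Ancestor tree of Cheng and Hu for Steiner cuts, and break ties in favor of the cuts of a Gomory--Hu tree. Then $|S|-1$ of its $n-1$ cuts are in the Gomory--Hu tree, and the other $n-|S|$ can be written out in full.
\item \textbf{Smaller Space and Lower Bound:} With another tie-breaking rule, the same tree needs only $\OO(n+(n-|S|)^2)$ space. Moreover, $\Omega((n-|S|)^2)$ bits are necessary, even if the capacity of the failed edge comes with the query.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Links of a real network break down or lose bandwidth from time to time, and recomputing a solution after each such event is wasteful. A \textit{Sensitivity Oracle} is a small data structure, built in advance, from which the new solution can be read off. This article concerns Sensitivity Oracles for Steiner mincut, whose two extreme cases are $(s,t)$-mincut and global mincut.

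Let $G=(V,E)$ be an undirected graph on $n$ vertices in which each edge $e$ has a real capacity $w(e)\ge 0$. Fix a \textit{Steiner set} $S\subseteq V$ with $|S|\ge2$, and call its members \textit{Steiner vertices}. A \textit{cut} is a nonempty proper subset $C$ of $V$. It \textit{separates} two vertices if it contains exactly one of them. Its \textit{capacity} $c(C)$ is the total capacity of the edges whose endpoints it separates.

\begin{definition}[Steiner cut and Steiner mincut]
A cut that separates two Steiner vertices is a Steiner cut. We write $\lambda_S$ for the least capacity of a Steiner cut, and call a Steiner cut of this capacity a Steiner mincut, or $S$-mincut.
\end{definition}

For $|S|=2$, an $\OO(n^2)$ space Sensitivity Oracle follows from the work of Ausiello et al.~\cite{AFLR19}, which uses the Ancestor tree of Cheng and Hu~\cite{CH91}. For $S=V$, a Gomory--Hu tree~\cite{GH61} gives $\OO(n)$ space. Bhanja~\cite{Bha24} interpolated between the two with a bound of $\OO(n(n-|S|+1))$.

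The proof in \cite{Bha24}, the only one we know of, builds a separate data structure for the edges with zero, one, and two endpoints in $S$. Most of the work goes into the edges with one such endpoint. Among these, it keeps the \textit{vital} ones (those whose failure lowers $\lambda_S$), groups them by their other endpoint, and shows that the inclusion-minimal mincuts in each group form a laminar family. This takes four lemmas, on disjointness, intersection, uniqueness, and containment. The intersection lemma alone has four cases, which apply sub-modularity in $G$ or in $G$ with an edge deleted. One is led to ask the following.

\begin{question}\label{q}
Is there a single construction that handles all edges alike and attains the bounds of \cite{Bha24} without any structure theory of vital edges?
\end{question}

\subsection{Our Results}

We answer Question~\ref{q} positively, with a short proof of the main theorem of \cite{Bha24} in its full strength.

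\begin{theorem}[Sensitivity Oracle for Steiner Mincut; Theorem 2 in \cite{Bha24}]\label{thm:main}
Let $G$ be an undirected weighted graph on $n$ vertices and $S$ be any Steiner set. A query consists of an edge $e\in E$ and a value $\Delta$ with $0\le\Delta\le w(e)$, and refers to the graph in which $w(e)$ is reduced by $\Delta$.
\begin{enumerate}
\item There is a rooted tree $\TT(G)$ occupying $\OO(n)$ space that reports the capacity of $S$-mincut of this graph in $\OO(1)$ time.
\item There is a data structure $\FF(G)$ occupying $\OO(n(n-|S|+1))$ space that reports an $S$-mincut $C$ of this graph in $\OO(|C|)$ time.
\end{enumerate}
\end{theorem}

The tree $\TT(G)$ is the Ancestor tree, and our argument for (1) is essentially the known one \cite{CH91,AFLR19,BB24,Bha24}. For (2), the obvious attempt is to store a cut at each of its $n-1$ internal nodes. This attempt is considered in \cite{Bha24} and set aside because it takes quadratic space. Our observation is that it works after all. Exactly $|S|-1$ of the nodes have Steiner vertices below both children. If ties are broken suitably, the cut at each of these nodes belongs to one fixed Gomory--Hu tree and costs $\OO(1)$ space. Only $n-|S|$ nodes remain. Thus the classification of edges, vital edges, nearest mincuts, and all four lemmas disappear. The only tools are the Gomory--Hu theorem and lowest common ancestor queries, both of which \cite{Bha24} uses too.

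Two further results, neither needed for Theorem~\ref{thm:main}, address the question of a matching lower bound left open in \cite{Bha24}. The first replaces the Gomory--Hu theorem by one uncrossing step and improves the space.

\begin{theorem}[Smaller Space]\label{thm:small}
Theorem~\ref{thm:main}(2) holds with $\OO(n+(n-|S|)^2)$ space.
\end{theorem}

\begin{theorem}[Lower Bound for Reporting Cut]\label{thm:lower}
For every $n$ and every $|S|$ with $2\le |S|\le n-2$, a data structure that answers the queries of Theorem~\ref{thm:main}(2), with no other access to $G$, needs at least $\lfloor (n-|S|)/2\rfloor^2$ bits in the worst case, whatever its query time.
\end{theorem}

\subsection{Related Works}

Hassin~\cite{Has88} and Cheng and Hu~\cite{CH91} showed that $n-1$ cuts contain an optimal cut for every pair of vertices, under an arbitrary cost function. The Ancestor tree was applied to edge failures for $(s,t)$-mincut in \cite{AFLR19}, extended to directed graphs by Baswana and Bhanja~\cite{BB24}, and applied to Steiner cuts in \cite{Bha24}. The fact that a Gomory--Hu tree serves any two Steiner vertices is also from \cite{Bha24}, where it handles the edges inside $S$. We apply it to the nodes of the Ancestor tree instead, so that it also serves edges with endpoints outside $S$.

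In unweighted multigraphs, the Connectivity Carcass of Dinitz and Vainshtein~\cite{DV94} underlies oracles for Steiner mincut under one failure~\cite{BP22} and two failures~\cite{Bha25}. Linear space was recently achieved for all-pairs mincuts under an edge insertion~\cite{BKP26} and under the failure of one edge of a multigraph~\cite{BPP26}. These results do not cover a reduction by an arbitrary $\Delta$, for which Theorem~\ref{thm:lower} rules out linear space.

The uncrossing behind Theorem~\ref{thm:small} is that of Gomory and Hu~\cite{GH61}, combined with the standard preference for small sides away from a root (see, e.g., \cite{AKL25}). Theorem~\ref{thm:lower} adapts a bipartite gadget that is implicit in \cite{BBP23,Bha25} and spelled out in \cite{BPP26}. In \cite{Bha25}, a bound of the same order is proved for two failures.

\subsection{Organization of the Article}

Section~\ref{sec:prelim} fixes conventions and states the classical facts we use. Sections~\ref{sec:cap} and~\ref{sec:cut} contain the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:small} and~\ref{thm:lower} are proved in Sections~\ref{sec:small} and~\ref{sec:lower}, and Section~\ref{sec:conclusion} concludes.

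\section{Preliminaries}\label{sec:prelim}

Space is counted in words. As in \cite{Bha24}, a word holds a vertex, a pointer, or a capacity, and basic operations on words take constant time. A cut $C$ \textit{subdivides} a set $U\subseteq V$ if it separates two vertices of $U$.

Fix a Steiner vertex $r$. A cut and its complement have the same capacity and separate the same pairs, so we always represent a cut by its side that avoids $r$. Any two distinct vertices $x,y$ are separated by some Steiner cut: take the one given by $\{x\}$ if $x\in S$, by $\{y\}$ if $y\in S$, and by $\{x,r\}$ otherwise.

\begin{theorem}[Gomory--Hu tree \cite{GH61}]\label{thm:gh}
There is a tree on vertex set $V$ with the following property. For any two distinct vertices $u,v$, deleting a suitable edge of the tree splits $V$ into the two sides of a cut that has the least capacity in $G$ among all cuts separating $u$ and $v$.
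\end{theorem}

Fix such a tree and root it at $r$. We call the vertex sets of its $n-1$ proper rooted subtrees the \textit{GH cuts}. If $V$ is written in an array in preorder, every GH cut is an interval of the array.

\begin{theorem}[Lowest common ancestors \cite{HT84}]\label{thm:lca}
A rooted tree with $N$ nodes can be stored in $\OO(N)$ space so that the lowest common ancestor (\textsc{lca}) of any two nodes is found in $\OO(1)$ time.
\end{theorem}

\section{An $\OO(n)$ Space Sensitivity Oracle for Reporting Capacity}\label{sec:cap}

List all Steiner cuts in nondecreasing order of capacity. The order among cuts of equal capacity does not matter in this section, and we shall choose it later. For $U\subseteq V$ with $|U|\ge2$, let $C(U)$ be the first cut in the list that subdivides $U$. In particular, $C(V)$ is an $S$-mincut.

\paragraph*{Construction of $\TT(G)$:} The nodes are named by subsets of $V$, and the root is $V$. A singleton is a leaf. Every other node $U$ has the two children $U\cap C(U)$ and $U\setminus C(U)$. This is a full binary tree with $n$ leaves and $n-1$ internal nodes. We store its shape, a pointer from each vertex to its leaf, the number $c(C(U))$ at each internal node $U$, and the structure of Theorem~\ref{thm:lca}. The sets $U$ themselves are not stored, so the space is $\OO(n)$.

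\begin{lemma}\label{lem:lca}
Let $x\ne y$ be vertices, and let $U$ be the \textsc{lca} of $\{x\}$ and $\{y\}$. Then $C(U)$ is the first cut in the list that separates $x$ and $y$.
\end{lemma}
\begin{proof}
The vertices $x,y$ lie in different children of $U$, so $C(U)$ separates them. Any cut that separates them subdivides $U$, and hence cannot precede $C(U)$.
\end{proof}

\paragraph*{Answering a Query:} Given $e=(x,y)$ and $\Delta$, we find the node $U$ of Lemma~\ref{lem:lca} and compare $c(C(U))-\Delta$ with the number $\lambda_S$ stored at the root. This takes $\OO(1)$ time, and the next lemma shows that it suffices.

\begin{lemma}\label{lem:query}
After $w(e)$ is reduced by $\Delta$, the capacity of $S$-mincut is $\min\{c(C(U))-\Delta,\ \lambda_S\}$. It is attained by $C(U)$ if the first term is smaller, and by $C(V)$ otherwise.
\end{lemma}
\begin{proof}
A Steiner cut that separates $x$ and $y$ loses $\Delta$, so its new capacity is at least $c(C(U))-\Delta$ by Lemma~\ref{lem:lca}. Any other Steiner cut keeps its capacity, which is at least $\lambda_S$. On the other hand, the new capacity of $C(U)$ is $c(C(U))-\Delta$, and that of $C(V)$ is at most $\lambda_S$.
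\end{proof}

This establishes Theorem~\ref{thm:main}(1).

\section{An $\OO(n(n-|S|+1))$ Space Sensitivity Oracle for Reporting Cut}\label{sec:cut}

By Lemma~\ref{lem:query}, it remains only to store the $n-1$ cuts $C(U)$. We now choose the order in the list.
\begin{center}
\textit{Among Steiner cuts of equal capacity, the GH cuts come first.}
\end{center}
Call an internal node of $\TT(G)$ \textit{branching} if each of its two children contains a Steiner vertex.

\begin{lemma}[\textsc{Counting}]\label{lem:count}
Exactly $n-|S|$ internal nodes are not branching.
\end{lemma}
\begin{proof}
The nodes that contain a Steiner vertex form a rooted binary tree with $|S|$ leaves. Such a tree has $|S|-1$ nodes with two children, and these are the branching nodes. This leaves $(n-1)-(|S|-1)$ internal nodes.
\end{proof}

\begin{lemma}[\textsc{Tie-breaking}]\label{lem:tie}
If $U$ is branching, then $C(U)$ is a GH cut.
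\end{lemma}
\begin{proof}
Take Steiner vertices $s,t$ from the two children of $U$. Since $C(U)$ separates them, Theorem~\ref{thm:gh} gives a GH cut $D$ that separates them and has $c(D)\le c(C(U))$. As $s,t\in S\cap U$, the cut $D$ is a Steiner cut that subdivides $U$. If $C(U)$ were not a GH cut, $D$ would precede it in the list, contrary to the definition of $C(U)$.
\end{proof}

\paragraph*{Data Structure $\FF(G)$:} We keep $\TT(G)$ and the preorder array of the Gomory--Hu tree. At a branching node $U$, we store the two ends of the interval that forms $C(U)$ (Lemma~\ref{lem:tie}). At every other internal node $U$, we store the vertices of $C(U)$ explicitly. By Lemma~\ref{lem:count}, the total space is $\OO(n+n(n-|S|))$. A query locates the node prescribed by Lemma~\ref{lem:query} in $\OO(1)$ time and reads out its cut $C$ in $\OO(|C|)$ time.

This completes the proof of Theorem~\ref{thm:main}. \qed

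\begin{remark}
Theorem~\ref{thm:main} makes no claim about preprocessing, but the list need not be computed. The proof above only requires $C(U)$ to be a cheapest Steiner cut subdividing $U$, and a GH cut if possible. To find one, compare the GH cuts with a minimum cut between $\{x,s\}$ and $\{y,t\}$ for each choice of $x,y\in U$ and $s,t\in S$ that makes these two sets disjoint. This takes polynomial time.
\end{remark}

\section{Sensitivity Oracle for Steiner Mincut: $\OO(n+(n-|S|)^2)$ Space}\label{sec:small}

In this section we do without Theorem~\ref{thm:gh}. Instead we use sub-modularity of cuts \cite[Problem 6.48]{Lov79}: for all $A,B\subseteq V$,
\begin{equation}\label{eq:sub}
c(A\cap B)+c(A\cup B)\le c(A)+c(B),\qquad c(A\setminus B)+c(B\setminus A)\le c(A)+c(B).
\end{equation}
We build $\TT(G)$ with a different rule: \textit{among Steiner cuts of equal capacity, those with fewer vertices come first.} Recall that no cut in the list contains $r$. Lemmas~\ref{lem:lca}, \ref{lem:query}, and~\ref{lem:count} hold for any rule.

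\begin{lemma}[\textsc{Uncrossing}]\label{lem:uncross}
Let $A$ be the first cut in the list that separates $a,a'$, and let $B$ be the first that separates $b,b'$.
\begin{enumerate}
\item The sets $A\cap S$ and $B\cap S$ are nested or disjoint.
\item If $a,a',b,b'\in S$, then $A$ and $B$ are nested or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) or (2) fails. Then $A\cap B$, $A\setminus B$, and $B\setminus A$ are nonempty. Together with $V\setminus(A\cup B)$, they are the four \textit{corners}. By symmetry, let $A$ precede $B$. Then $A$ does not separate $b,b'$, so these vertices occupy the two corners on one side of $A$. Exactly one of $a,a'$ lies on the other side of $A$, say in corner $X$. The diagonally opposite corner $Y$ contains exactly one of $b,b'$. Thus $X$ separates $a,a'$ and $Y$ separates $b,b'$. After replacing the corner that contains $r$ by its complement, $\{X,Y\}$ is either $\{A\cap B,A\cup B\}$ or $\{A\setminus B,B\setminus A\}$.

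Both $X$ and $Y$ are Steiner cuts. If (1) fails, this is because every corner contains a Steiner vertex. If (2) fails, it is because they separate pairs of Steiner vertices. Now $X$ cannot precede $A$ and $Y$ cannot precede $B$, so $c(X)\ge c(A)$ and $c(Y)\ge c(B)$. By~\eqref{eq:sub}, both are equalities, and the rule for ties gives $|X|\ge|A|$ and $|Y|\ge|B|$. This is impossible, since $|A\cap B|<\min\{|A|,|B|\}$ and $|A\setminus B|+|B\setminus A|<|A|+|B|$.
\end{proof}

\paragraph*{Storing the Cuts:} Let $k=n-|S|$. By Lemma~\ref{lem:lca}, each $C(U)$ is the first cut that separates some pair of vertices, and the pair can be taken in $S$ when $U$ is branching. By Lemma~\ref{lem:uncross}, the sets $C(U)\cap S$ over all internal nodes form a laminar family (any two are nested or disjoint), and so do the sets $C(U)$ over the branching nodes. The members of a laminar family become intervals when the ground set is ordered by a depth-first traversal of the inclusion forest. We store one such array of $S$ for the first family and one of $V$ for the second.

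A branching node stores $C(U)$ as an interval. Each of the other $k$ internal nodes stores $C(U)\cap S$ as an interval, and the at most $k$ vertices of $C(U)\setminus S$ explicitly. The space is $\OO(n+k^2)$, and each cut $C$ is read out in $\OO(|C|)$ time. Together with Lemma~\ref{lem:query}, this proves Theorem~\ref{thm:small}. \qed

\begin{remark}\label{rem:bits}
The term $k^2$ can be lowered to $k^2/\log n$, that is, to $\OO(k^2)$ bits with words of $\Theta(\log n)$ bits. Let $\ell=\lfloor\log_2 n\rfloor$. Keep $C(U)\setminus S$ explicitly if it has at most $k/\ell$ vertices. Otherwise keep its $k$-bit incidence vector in blocks of $\ell$ bits. With an $\OO(n)$ size table giving the lowest set bit of a block, the vector is decoded in $\OO(k/\ell+|C(U)|)=\OO(|C(U)|)$ time.
\end{remark}

\section{Lower Bound}\label{sec:lower}

Let $p=\lfloor(n-|S|)/2\rfloor$ and $q=p(p+1)$. Let $M$ be any $p\times p$ matrix with entries in $\{0,1\}$, and let $d_i\le p$ be the sum of its row $i$.

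\paragraph*{Construction of $G(M)$:} Pick $s,t\in S$ and distinct vertices $x_1,\dots,x_p,y_1,\dots,y_p$ outside $S$. Superimpose the following paths of unit capacity, adding up the capacities of parallel edges: the path $(s,y_j,x_i,t)$ whenever $M[i,j]=1$, and $p+1-d_i$ copies of the path $(s,x_i,t)$ for each $i$. There are $q$ paths in all, and every edge $(x_i,t)$ has capacity $p+1$. Next, add an edge $(y_j,t)$ of capacity $1$ for each $j$. Finally, join each unused vertex to $t$ by an edge of capacity $q$. We take $r=t$, so that cuts avoid $t$.

\begin{lemma}\label{lem:row}
After the failure of $(x_i,t)$, every $S$-mincut contains $y_j$ if and only if $M[i,j]=1$.
\end{lemma}
\begin{proof}
A cut containing an unused vertex has capacity at least $q$. Let $C$ be any other Steiner cut, so that $s\in C$. Each of the $q$ paths crosses $C$ once, except that $(s,y_j,x_h,t)$ crosses three times when $x_h\in C$ and $y_j\notin C$. Hence, before the failure,
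\[
c(C)=q+\sum_{j=1}^p z_j,\qquad\text{where}\quad
z_j=\begin{cases}1&\text{if } y_j\in C,\\ 2\,|\{h: x_h\in C,\ M[h,j]=1\}|&\text{if } y_j\notin C.\end{cases}
\]
If $x_i\notin C$, the capacity stays at least $q$ after the failure. If $x_i\in C$, it drops by $p+1$. In the latter case $z_j\ge M[i,j]$ for every $j$, and equality requires that $y_j\in C$ exactly when $M[i,j]=1$. The cut $\{s,x_i\}\cup\{y_j:M[i,j]=1\}$ achieves equality for all $j$, and its new capacity is $q-(p+1)+d_i<q$. So every $S$-mincut contains $x_i$ and achieves equality for all $j$.
\end{proof}

The $p$ queries with $e=(x_i,t)$ and $\Delta=w(e)=p+1$ are valid and do not depend on $M$. By Lemma~\ref{lem:row}, their answers determine $M$. The $2^{p^2}$ matrices therefore need distinct data structures, one of which has at least $p^2$ bits. This proves Theorem~\ref{thm:lower}. \qed

\section{Conclusion}\label{sec:conclusion}

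The Sensitivity Oracle of \cite{Bha24} can be replaced by an Ancestor tree in which all but $n-|S|$ cuts are intervals of one array. By Lemma~\ref{lem:lca}, this structure reports a cheapest Steiner cut separating any two vertices, whether or not they are adjacent. By Remark~\ref{rem:bits} and Theorem~\ref{thm:lower}, the space needed for reporting cuts is $\Theta((n-|S|)^2)$ bits, up to an additive $\OO(n)$ words. It would be interesting to know whether a similar count can simplify the oracle for two failures in \cite{Bha25}.

\begin{thebibliography}{99}
\small

\bibitem{AKL25} A.~Abboud, R.~Kyng, J.~Li, D.~Panigrahi, M.~Probst Gutenberg, T.~Saranurak, W.~Yuan, and W.~Yuan. Deterministic almost-linear-time Gomory-Hu trees. arXiv:2507.20354, 2025.

\bibitem{AFLR19} G.~Ausiello, P.~G. Franciosa, I.~Lari, and A.~Ribichini. Max flow vitality in general and $st$-planar graphs. \textit{Networks}, 74(1):70--78, 2019.

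\bibitem{BB24} S.~Baswana and K.~Bhanja. Vital edges for $(s,t)$-mincut: Efficient algorithms, compact structures, \& optimal sensitivity oracles. In \textit{ICALP 2024}, LIPIcs 297, Article 17.

\bibitem{BBP23} S.~Baswana, K.~Bhanja, and A.~Pandey. Minimum+1 $(s,t)$-cuts and dual-edge sensitivity oracle. \textit{ACM Transactions on Algorithms}, 19(4), 2023.

\bibitem{BP22} S.~Baswana and A.~Pandey. Sensitivity oracles for all-pairs mincuts. In \textit{SODA 2022}.

\bibitem{Bha24} K.~Bhanja. Optimal sensitivity oracle for Steiner mincut. In \textit{ISAAC 2024}, LIPIcs 322, Article 10. Numbering follows arXiv:2409.17715.

\bibitem{Bha25} K.~Bhanja. Minimum+1 Steiner cut and dual edge sensitivity oracle: Bridging gap between global and $(s,t)$-cut. In \textit{ICALP 2025}, LIPIcs 334, Article 27.

\bibitem{BKP26} K.~Bhanja, Y.~Kenneth-Mordoch, and A.~Petruschka. An optimal structure for all-pairs nearest mincuts and sensitivity oracles for edge insertions. arXiv:2609.31290, 2026.

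\bibitem{BPP26} K.~Bhanja, M.~Parter, and A.~Petruschka. Beyond Gomory-Hu: All-pairs $\times$ all-pairs mincuts in $O(n)$ space. arXiv:2611.06478, 2026.

\bibitem{CH91} C.~K. Cheng and T.~C. Hu. Ancestor tree for arbitrary multi-terminal cut functions. \textit{Annals of Operations Research}, 33(3):199--213, 1991.

\bibitem{DV94} Y.~Dinitz and A.~Vainshtein. The connectivity carcass of a vertex subset in a graph and its incremental maintenance. In \textit{STOC 1994}.

\bibitem{GH61} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \textit{Journal of the Society for Industrial and Applied Mathematics}, 9(4):551--570, 1961.

\bibitem{HT84} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \textit{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem{Has88} R.~Hassin. Solution bases of multiterminal cut problems. \textit{Mathematics of Operations Research}, 13(4):535--542, 1988.

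\bibitem{Lov79} L.~Lov\'asz. \textit{Combinatorial Problems and Exercises}. North-Holland, 1979.

\end{thebibliography}

\end{document}
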